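\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fail}{Fail}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Rej}{Rej}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Optimal local testability via three-layer agreement samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein, Dinur, Harsha and Ron-Zewi showed that a Tanner code inherits local testability from its local codes when its constraints belong to an expanding set system with four layers. They asked whether three layers suffice. We show that they do if the local Tanner graphs are samplers, and that this condition cannot be omitted. Our conclusion is also stronger. The soundness does not depend on the agreement constant, and on simplicial and subspace complexes the rejection probability grows with the distance at the optimal rate.

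As an application we determine how the soundness of the flat test depends on the field size for lifted affine-invariant codes, a class that includes Reed--Muller codes. If the code is lifted from $\F_q^r$ and a word is at distance $\Delta$ from it, then a random $k$-flat rejects with probability $\Omega(\min\{1,q^k\Delta\})$ for every $k>r$, and a random $r$-flat rejects with probability $\Omega(\min\{1/q,q^r\Delta\})$. The constants are absolute and both bounds are tight. Earlier bounds lost a polynomial in $q$.
\end{abstract}

\section{Introduction}

A locally testable code (LTC) comes with a randomized test that reads few symbols, accepts every codeword, and rejects other words with a probability that grows with their distance from the code. One way to prove testability is to verify it on small pieces of the code and then use expansion to pass to the whole code. Dikstein, Dinur, Harsha and Ron-Zewi \cite{DDHR} proved a general theorem of this kind. We study how much structure such a theorem needs and how strong its conclusion can be.

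\paragraph{Tanner codes.}
Let $T$ be a family of $Q$-element subsets of a set $V$, each carrying a base code $C_t\subseteq\Sigma^t$. The Tanner code $C$ consists of the words $w\in\Sigma^V$ with $w|_t\in C_t$ for all $t$. Its natural test rejects with probability $\Fail(w)=\Pr_t[w|_t\notin C_t]$. By a union bound,
\begin{equation}\label{eq:upper}
\Fail(w)\le Q\cdot\dist(w,C).
\end{equation}
Following \cite{BKSSZ}, a test is called \emph{optimal} if $\Fail(w)=\Omega(\min\{1,Q\dist(w,C)\})$. Given a second family $S$ of larger sets, the constraints inside each $s\in S$ define a \emph{local code} $C_s$.

\paragraph{Agreement expanders and the four-layer theorem.}
In an agreement expander, local functions that usually coincide on their overlaps come mostly from one global function. High-dimensional expanders give sparse examples \cite{DK,DD,KP}. The theorem of \cite{DDHR} places an auxiliary family $K$ between $T$ and $S$. It assumes that $S$ is an $\alpha$-agreement expander with overlaps in $K$, that $T$ versus $K$ is a $\lambda$-sampler, that the codes induced on $K$ have distance $\delta$, and that the codes $C_s$ are $\rho$-locally testable. If $\lambda\le\rho\delta\alpha/64$, it concludes that
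\begin{equation}\label{eq:old}
\Fail(w)\ge\frac{\rho\delta\alpha}{16}\dist(w,C).
\end{equation}
The layer $K$ plays no part in the code or in the test, and \cite[Section 4]{DDHR} asks whether it can be removed. Also, \eqref{eq:old} is smaller than \eqref{eq:upper} by a factor of more than $Q$.

\paragraph{Three-layer agreement samplers (TAS).}
We call $(V,T,S)$ a $(\lambda,\mu,\alpha)$-TAS if
\begin{itemize}
\item $T$ versus $S$ is a $\lambda$-sampler,
\item inside each $s\in S$, points versus tests is a $\mu$-sampler, and
\item $S$ is an $\alpha$-agreement expander with overlaps in $T$.
\end{itemize}
Definition~\ref{def:tas} gives the details. In every simplicial complex and every down-closed complex of affine subspaces, the second condition holds with $\mu=1/Q$. By a recent theorem of Kaufman and Pham \cite{KP}, the third then follows from a spectral gap in the links of vertices.

\paragraph{Main result.}
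The alphabet and the base codes below are arbitrary. In particular the codes need not be linear.

\begin{theorem}\label{thm:intro}
Let $(V,T,S)$ be a $(\lambda,\mu,\alpha)$-TAS. Suppose that every $C_t$ has relative distance at least $\delta$ and every $C_s$ is $\rho$-locally testable, where $\rho,\delta\in(0,1]$. If $\lambda\le\rho\delta\alpha/64$ and $\mu\le\delta\sqrt\alpha/32$, then every word $w$ satisfies
\[
\Fail(w)\ \ge\ \min\Big\{\frac{\rho\delta}{4},\ \frac{\dist(w,C)}{13\mu}\Big\}.
\]
In particular, $C$ is $(\rho\delta/4)$-locally testable.
\end{theorem}

When $\mu=1/Q$, the second term matches \eqref{eq:upper} up to the factor $13$. The condition on $\mu$ then asks only that distinct base codewords differ in $32/\sqrt\alpha$ positions. The full statement, Theorem~\ref{thm:main}, assumes less about the local codes.

The condition on $\mu$ has no counterpart in \cite{DDHR}, so the hypotheses of the two theorems are not nested. With three layers it cannot be dropped (Proposition~\ref{prop:needed}). Under exactly the hypotheses of \cite{DDHR} we also improve \eqref{eq:old}, to $\min\{\rho\delta\alpha/16,\ \rho\dist(w,C)/32\}$ (Theorem~\ref{thm:four}).

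Our application is to lifted codes \cite{GKS}. Let $\B$ be a nontrivial linear affine-invariant code on $\F_q^r$. Its lift $\Lift_n(\B)$ consists of the functions on $\F_q^n$ whose restriction to every $r$-flat (affine subspace of dimension $r$) lies in $\B$. For example, the Reed--Muller code of degree $d$ in characteristic $p$ is a lift from dimension $r=\lceil (d+1)/(q-q/p)\rceil$ \cite{KR}. Let $\Rej_k(f)$ be the fraction of $k$-flats on which $f$ is not in $\Lift_k(\B)$.

\begin{theorem}\label{thm:lifted}
There is an absolute constant $c>0$ such that the following hold for all $q$, $\B$, $n>r$ and $f$, where $\Delta=\dist(f,\Lift_n(\B))$.
\begin{enumerate}
\item $\Rej_k(f)\ge c\min\{1,q^k\Delta\}$ for $r+1\le k\le n$.
\item $\Rej_r(f)\ge c\min\{1/q,q^r\Delta\}$.
\item For $r+2\le k\le n$ and a uniform $k$-flat $s$, we have $\E_s\dist(f|_s,\Lift_k(\B))\ge c\min\{\delta,\Delta\}$, where $\delta$ is the relative distance of $\Lift_n(\B)$.
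\end{enumerate}
\end{theorem}

The first two bounds are tight up to the constant, by \eqref{eq:upper} and Proposition~\ref{prop:tight}.

\paragraph{Overview of proof.}
We use the iterative self-correction scheme of \cite{DDHR}. Each round decodes locally and stitches the results together by agreement expansion, and it must halve the failure probability. In \cite{DDHR} the gain comes after stitching, in the passage from $K$ to $T$. We obtain it before stitching.

Call $s$ \emph{light} if few of its tests fail and \emph{heavy} otherwise. In a light set, a second moment argument shows that the errors are so sparse that almost every failing test can be decoded correctly on its own. In a heavy set we do not decode at all. Heavy sets then cause disagreement only on failing tests, and by sampling they contain a small share of these. So the local functions disagree much less often than the test fails. We measure each correction by the fraction of \emph{tests} it touches, and convert to Hamming distance only at the end. This gains the factor $\mu$.

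For Theorem~\ref{thm:lifted} we must also verify the local hypothesis in dimension $r+2$ with constants independent of $q$. The failing hyperplanes form a subset of the dual projective space that contains many lines. A third moment estimate then produces a point lying on many failing hyperplanes, and we show that the word can be corrected there.

\paragraph{Relation to previous work.}
LTCs with constant rate, distance and locality were constructed in \cite{DELLM,PK}, using local-to-global arguments on particular complexes; see also \cite{DLZ}. First and Kaufman \cite{FK} gave a general three-layer criterion through sheaves on posets. It assumes agreement testability of the local codes, and its constants depend on regularity parameters of the poset. Its hypotheses are incomparable with ours. Kaufman and Oppenheim \cite{KO} proved bounds of the form $\Omega(Q\min\{\dist(w,C),Q^{-3}\})$ for a class of linear codes over a fixed prime field.

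The agreement theorem that we use, Lemma~\ref{lem:KP}, is due to Kaufman and Pham \cite{KP}. They also describe a companion work of Liu and Pham, which derives global from local testability on sparse Grassmannian posets using two layers of subspaces. We know that work only from this description. It may overlap with the qualitative content of Theorem~\ref{thm:intro} on those posets. The description does not mention general set systems or optimal soundness.

Bounds of the form $\Rej_r(f)\ge c(q)\min\{1,q^r\Delta\}$ were proved for binary Reed--Muller codes in \cite{BKSSZ}, for all Reed--Muller codes in \cite{HSS}, and for lifted codes in \cite{HRS}. In the last two, $1/c(q)$ is of tower type. The best previous bound we know is $c(q)=q^{-O(1)}$, proved by Kaufman and Minzer \cite{KM} through global hypercontractivity. Whether the flat test really is weaker over large fields is a question raised in \cite{MZ}. Our results show that the best $c(q)$ for lifted codes is $\Theta(1/q)$, and that one extra dimension removes the loss. We take from \cite{KM} the strategy of finding a point that lies on many failing flats and correcting it. We also use their theorem for fields of bounded size.

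Item 3 of Theorem~\ref{thm:lifted} is a robustness statement. Guo, Haramaty and Sudan \cite{GHS} proved robustness polynomial in $\delta$ for $2r$-flats. Dinur, Harsha, Kaufman and Ron-Zewi \cite{DHKR} improved the polynomial using larger flats, and we follow them in deriving robustness from agreement. Our bound is linear in $\delta$ and uses $(r+2)$-flats, which are smaller than those of \cite{GHS} when $r\ge3$.

\paragraph{Further discussion and future work.}
We do not construct new LTCs of constant rate. In the complexes of \cite{DELLM,DLZ} each test lies in only two local codes, so our condition on $\lambda$ fails. A criterion with optimal soundness that covers those codes would be interesting. We also leave open whether item 3 of Theorem~\ref{thm:lifted} holds for $k=r+1$.

\section{Preliminaries}

\subsection{Tanner Codes}
A \emph{three-layer system} consists of a finite set $V$, a family $T$ of $Q$-element subsets of $V$, a family $S$ of subsets of $V$, and a distribution on pairs $(t,s)\in T\times S$ with $t\subseteq s$. We extend it to triples $(v,t,s)$ by choosing $v\in t$ uniformly. All members of $V$, $T$ and $S$ have positive probability. We write $t\prec s$ if the pair $(t,s)$ has positive probability.

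Let $\Sigma$ be a finite alphabet. For words on $V$ put $\dist(w,w')=\Pr_v[w(v)\ne w'(v)]$. For words on $t$ or on $s$ we use the distribution of $v$ conditioned on that set. A code has distance at least $\delta$ if any two distinct codewords are at distance at least $\delta$. Base codes $C_t\subseteq\Sigma^t$ define
\[
C=\{w\in\Sigma^V: w|_t\in C_t\ \ \forall t\in T\},\qquad
C_s=\{u\in\Sigma^s: u|_t\in C_t\ \ \forall t\prec s\}.
\]

\subsection{Locally Testable Codes}
Put $\Fail(w)=\Pr_t[w|_t\notin C_t]$ and $\Fail_s(u)=\Pr[u|_t\notin C_t\mid s]$. The code $C$ is \emph{$\rho$-locally testable} if $\Fail(w)\ge\rho\dist(w,C)$ for all $w$. The definition for $C_s$ is the same, with $\Fail_s$.

\subsection{Sampler Graphs}
We view a weighted bipartite graph as a pair of random variables.

\begin{definition}
A pair $(a,b)$ is a \emph{$\lambda$-sampler} if $\Var(\E[\phi(a)\mid b])\le\lambda\Var(\phi(a))$ for every real function $\phi$.
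\end{definition}

Equivalently, the second singular value of the graph is at most $\sqrt\lambda$, so the notion is symmetric in $a$ and $b$. By Chebyshev's inequality it implies the sampling property used in \cite{DDHR}.

\begin{fact}\label{fact:moments}
Let $t$ be a random $Q$-element subset of a set $U$, and let $v$ be uniform in $t$.
\begin{enumerate}
\item Suppose that $(v,t)$ is a $\mu$-sampler with $\mu>0$. For $D\subseteq U$ put $x=|D\cap t|/Q$ and $e=\E x$. Then
\[
\Var(x)\le\mu e,\qquad \E x^2\le e(e+\mu),\qquad \Pr[x>0]\ge\frac{e}{e+\mu}.
\]
\item If a random pair of distinct points of $t$ is a uniform pair of distinct points of $U$, then $(v,t)$ is a $(1/Q)$-sampler.
\end{enumerate}
\end{fact}

\begin{proof}
For the first item, apply the definition to $\one_D$ and use $(\E x)^2\le\Pr[x>0]\,\E x^2$. For the second, let $\phi$ have mean zero. Then $\E_{v\ne v'}\phi(v)\phi(v')\le0$, so $\E(\sum_{v\in t}\phi(v))^2\le Q\,\E\phi^2$.
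\end{proof}

\subsection{Agreement Expanders}
An \emph{ensemble} is a choice of $f_s\in\Sigma^s$ for every $s\in S$. Its \emph{disagreement} is $\Pr[f_s|_t\ne f_{s'}|_t]$, where $s$ and $s'$ are drawn independently given $t$.

\begin{definition}
The system is an \emph{$\alpha$-agreement expander} if, for every ensemble with disagreement $\beta$, there is $G\in\Sigma^V$ with $\Pr_{t,s}[f_s|_t\ne G|_t]\le\beta/\alpha$.
\end{definition}

\section{Three-Layer Agreement Samplers}

\begin{definition}\label{def:tas}
Let $\lambda,\mu,\alpha\in(0,1]$. A three-layer system is a \emph{$(\lambda,\mu,\alpha)$-TAS} if
\begin{enumerate}
\item $(t,s)$ is a $\lambda$-sampler,
\item conditioned on any $s$, the pair $(v,t)$ is a $\mu$-sampler, and
\item the system is an $\alpha$-agreement expander.
\end{enumerate}
\end{definition}

We say that the \emph{links have gap $\gamma$} if, conditioned on any $v$, the pair $(t,s)$ is a $(1-\gamma)$-sampler. The \emph{plurality} of an ensemble assigns to each $v$ a most likely value of $f_s(v)$ given $v$. Kaufman and Pham state the next lemma under a variance bound corresponding to $\mu Q\le1$. Their argument works for every $\mu$, and we reproduce it for completeness.

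\begin{lemma}[\cite{KP}]\label{lem:KP}
If condition 2 holds and the links have gap $\gamma>0$, then condition 3 holds with $\alpha=\gamma^2/(8(\gamma+\mu Q))$, and $G$ can be taken to be the plurality.
\end{lemma}

\begin{proof}
Let $G$ be the plurality and $\beta$ the disagreement. Put
\[
X=|\{v\in t:f_s(v)\ne G(v)\}|,\qquad m=\E[X\mid s],\qquad M=\frac{\mu Q}{\gamma},\qquad \Phi=\E\frac m{M+m}.
\]
By Fact~\ref{fact:moments}, $\Var(X\mid s)\le\gamma Mm$. Let $I$ be the vector with entries $\one[f_s(v)=a]$, indexed by $v\in t$ and $a\ne G(v)$. Put $\phi=I/\sqrt{M+m}$ and $\psi=I/\sqrt{M+X}$. We compare them in the seminorm given by $N(\xi)^2=\E\|\xi-\E[\xi\mid t]\|^2$.

Given $v$, the entry $\phi_{v,a}$ is a function of $s$ that vanishes with probability at least $1/2$. Its variance is therefore at least half its second moment. The gap of the links gives $N(\phi)^2\ge\frac\gamma2\E\|\phi\|^2=\gamma\Phi/2$.

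The vector $\psi$ is nonnegative, has norm at most $1$, and depends only on $f_s|_t$. Hence $N(\psi)^2=\frac12\E\|\psi(t,s)-\psi(t,s')\|^2\le\beta$.

Since $(\sqrt{M+m}+\sqrt{M+X})^2\ge4M+X$ and $(M+X)(4M+X)\ge9MX$,
\[
\|\phi-\psi\|^2=\frac{X(X-m)^2}{(M+m)(M+X)(\sqrt{M+m}+\sqrt{M+X})^2}\le\frac{(X-m)^2}{9M(M+m)}.
\]
So $N(\phi-\psi)^2\le\gamma\Phi/9$. The triangle inequality gives $(2^{-1/2}-1/3)\sqrt{\gamma\Phi}\le\sqrt\beta$, and thus $\Phi\le8\beta/\gamma$. Finally, by concavity, $\Pr[X\ge1]\le(M+1)\E\frac X{M+X}\le(M+1)\Phi$.
\end{proof}

\subsection{TASs coming from the Grassmannian Complex}

The following estimates are standard. The proof is a trickle-down argument in the style of \cite{Opp}.

\begin{lemma}\label{lem:grass}
Let $1\le k<m\le n$, let $s$ be a uniform $m$-flat of $\F_q^n$, and let $t$ be a uniform $k$-flat of $s$. This system has links of gap $1/2$ and is a $(q^{k-m},q^{-k},1/64)$-TAS.
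\end{lemma}

\begin{proof}
Consider any Markov chain $v,t,s$ in which $(v,s)$ is a $\theta$-sampler and $(t,s)$ is a $\lambda'$-sampler given each $v$, where $\lambda'\le1$. For a function $\phi(s)$, the law of total variance gives
\[
\Var\E[\phi\mid t]-\Var\E[\phi\mid v]\le\lambda'\big(\Var\phi-\Var\E[\phi\mid v]\big).
\]
So $(t,s)$ is a $(\theta+\lambda'(1-\theta))$-sampler.

Apply this first to linear subspaces of dimensions $k$ and $m$, with $v$ a one-dimensional subspace of $t$. Here $\theta=(q-1)/(q^m-1)$ by Fact~\ref{fact:moments}, and conditioning on $v$ lowers both dimensions by one. Induction from $k=0$ shows that this pair is a $\frac{q^k-1}{q^m-1}$-sampler. These pairs are the links of the affine system, so its links have gap $1/2$.

One more application, with $\theta=q^{-m}$, gives $\lambda=q^{k-m}$ for the affine system. Fact~\ref{fact:moments} gives $\mu=q^{-k}$, and Lemma~\ref{lem:KP} gives $\alpha\ge1/64$.
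\end{proof}

\section{Main Theorem -- Locally Testable Codes on TASs}

\begin{theorem}[Main]\label{thm:main}
Let $\delta\in(0,1]$ and $\eta\in(0,1/2]$. Let $(V,T,S)$ be a $(\lambda,\mu,\alpha)$-TAS with $\lambda\le\alpha\eta/32$ and $\mu\le\delta\sqrt\alpha/32$. Suppose that the base codes satisfy:
\begin{enumerate}
\item \emph{Distance:} every $C_t$ has distance at least $\delta$.
\item \emph{Local soundness:} for every $s$, each $u\in\Sigma^s$ with $\Fail_s(u)\le\eta$ is within distance $\delta/2$ of a word of $C_s$.
\end{enumerate}
Then for every $w$ with $\Fail(w)=\eps\le\eta/2$ there is $w^*\in C$ such that
\[
\Pr_t[w|_t\ne w^*|_t]\le3\eps\qquad\text{and}\qquad\dist(w,w^*)\le13\mu\eps.
\]
Consequently, every $w$ satisfies $\Fail(w)\ge\min\{\eta/2,\ \dist(w,C)/(13\mu)\}$.
\end{theorem}

If $C_s$ is $\rho$-locally testable, then local soundness holds with $\eta=\rho\delta/2$. This gives Theorem~\ref{thm:intro}.

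\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps_s=\Fail_s(w|_s)$, so that $\E\eps_s=\eps$. Call $s$ \emph{light} if $\eps_s\le\eta$ and \emph{heavy} otherwise. For light $s$, let $f_s\in C_s$ be within distance $\delta/2$ of $w|_s$. For heavy $s$, let $f_s=w|_s$. Call a pair $(t,s)$ \emph{bad} if the event in one of the next two claims occurs.

\begin{claim}\label{cl:light}
$\Pr[s\text{ is light and }\dist(w|_t,f_s|_t)\ge\delta/2]\le\alpha\eps/32$.
\end{claim}

\begin{claim}\label{cl:heavy}
$\Pr[s\text{ is heavy and }w|_t\notin C_t]\le\alpha\eps/8$.
\end{claim}

So a pair is bad with probability at most $5\alpha\eps/32$. If $(t,s)$ is not bad, then $f_s|_t$ is a word of $C_t$ at distance less than $\delta/2$ from $w|_t$. There is at most one such word. The ensemble therefore has disagreement at most $5\alpha\eps/16$, and agreement expansion gives a word $w_1$ with $\Pr[w_1|_t\ne f_s|_t]\le5\eps/16$.

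Except with probability $5\eps/32+5\eps/16\le\eps/2$, the word $w_1|_t$ lies in $C_t$ and is at distance less than $\delta/2$ from $w|_t$. If in addition $w|_t\in C_t$, then $w_1|_t=w|_t$. Hence
\[
\Fail(w_1)\le\eps/2,\qquad \Pr_t[w_1|_t\ne w|_t]\le3\eps/2.
\]
Repeat this step to obtain $w_2,w_3,\dots$ with $\Fail(w_i)\le\eps/2^i$. Since $\Fail$ takes finitely many values, the sequence reaches a word $w^*\in C$. Summing the geometric series gives $\Pr_t[w|_t\ne w^*|_t]\le3\eps$. It remains to pass to Hamming distance.

\begin{claim}\label{cl:global}
The unconditioned pair $(v,t)$ is a $\mu'$-sampler, where $\mu'=\mu/(1-\lambda)$.
\end{claim}

Let $e=\dist(w,w^*)$. Fact~\ref{fact:moments} gives $e/(e+\mu')\le3\eps\le3/4$, so $e\le12\mu'\eps$. As $\lambda\le1/64$, this is at most $13\mu\eps$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:light}]
Condition on a light $s$. Put $x=\dist(w|_t,f_s|_t)$ and $e=\E x\le\delta/2$. By Chebyshev's inequality and $\mu\le\delta/32$,
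\[
\Pr[x\ge\delta]\le\frac{4\mu e}{\delta^2}=\frac{4\mu(e+\mu)}{\delta^2}\cdot\frac e{e+\mu}\le\frac16\cdot\frac e{e+\mu}.
\]
Every test with $0<x<\delta$ fails, because $f_s|_t\in C_t$. So Fact~\ref{fact:moments} gives
\[
\eps_s\ge\frac56\cdot\frac e{e+\mu}.
\]
Since $\eps_s\le1/2$, this forces $e\le3\mu/2$. Substituting back gives $e\le3\mu\eps_s$. Therefore
\[
\Pr[x\ge\delta/2]\le\frac{4\,\E x^2}{\delta^2}\le\frac{4e(e+\mu)}{\delta^2}\le\frac{30\mu^2}{\delta^2}\,\eps_s\le\frac{\alpha\eps_s}{32}.
\]
Averaging over $s$ proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:heavy}]
The probability equals $\E[\eps_s\one[\eps_s>\eta]]$. If $\eps_s>\eta\ge2\eps$, then $(\eps_s-\eps)^2\ge\eps_s^2/4\ge\eta\eps_s/4$. So the probability is at most $4\Var(\eps_s)/\eta\le4\lambda\eps/\eta\le\alpha\eps/8$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:global}]
Let $x=\E[\phi(v)\mid t]$. By the two sampling conditions,
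\[
\Var x=\E\Var(x\mid s)+\Var\E[x\mid s]\le\mu\,\E\Var(\phi\mid s)+\lambda\Var x\le\mu\Var\phi+\lambda\Var x.\qedhere
\]
\end{proof}

\subsection{The Role of the Local Samplers}

Deleting $K$ from the theorem of \cite{DDHR}, and asking only that $T$ versus $S$ be a good sampler, gives a false statement.

\begin{proposition}\label{prop:needed}
For all $\lambda,\eps\in(0,1]$ there is a $(\lambda,1,1/80)$-TAS with base codes of distance $1$ and $1$-locally testable local codes, and a word $w$ with $\dist(w,C)=1/2$ and $\Fail(w)\le\eps$.
\end{proposition}

\begin{proof}
Take $m\ge1/\lambda$ disjoint cycles of even length $n\ge4/\eps$. Let $V$ be their vertices and $T$ their edges, with $C_t=\{00,11\}$. To sample $s$, choose a uniform center on each cycle independently, and take the union of the $2m$ edges at the centers. Let $t$ be a uniform one of these edges.

For any $\phi(t)$, the variable $\E[\phi\mid s]$ is an average of $m$ independent terms, whose variances average to at most $\Var\phi$. So $(t,s)$ is a $(1/m)$-sampler. Given $v$, the set $s$ determines $t$ with probability $1/2$ and otherwise reveals nothing about it. So the links have gap $1/2$, and Lemma~\ref{lem:KP} with $\mu=1$ and $Q=2$ gives $\alpha=1/80$.

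Inside $s$, a failing edge is repaired by changing its outer endpoint, so $C_s$ is $1$-locally testable. Now let $w$ be $0$ on an arc of length $n/2$ in each cycle and $1$ elsewhere. Then $\dist(w,C)=1/2$ and $\Fail(w)=2/n$.
\end{proof}

If the layer $K$ is kept, part of our improvement survives without local samplers. Here is the setting of \cite{DDHR}. There is a Markov chain $v\in t\subset k\subset s$, which defines all distances and the codes $C_k$ and $C_s$. It satisfies the following conditions.
\begin{itemize}
\item For all $B\subseteq K$ and $a>0$, we have $\Pr_t\big[\Pr[B\mid t]>\Pr[B]+a\big]\le\lambda\Pr[B]/a^2$.
\item There is a distribution on triples $(s,k,s')$ in which both $(k,s)$ and $(k,s')$ are distributed as in the chain. Every ensemble in which $f_s|_k$ and $f_{s'}|_k$ are always equal or $\delta$-far has a word $G$ with $\alpha\Pr[f_s|_k\ne G|_k]\le\Pr[f_s|_k\ne f_{s'}|_k]$.
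\item Every $C_k$ has distance at least $\delta$, every $C_s$ is $\rho$-locally testable with $\rho\le1$, and $\lambda\le\rho\delta\alpha/64$.
\end{itemize}

\begin{theorem}\label{thm:four}
In this setting, $\Fail(w)\ge\min\{\rho\delta\alpha/16,\ \rho\dist(w,C)/32\}$ for every $w$.
\end{theorem}

\begin{proof}
Let $\eps=\Fail(w)<\rho\delta\alpha/16$. We start as in \cite{DDHR}. Let $f_s\in C_s$ be nearest to $w|_s$, so that $\Pr[f_s(v)\ne w(v)]\le\eps/\rho$. By Markov's inequality and the distance of $C_k$, the disagreement is at most $4\eps/(\rho\delta)$. Let $G$ be the word given by agreement expansion, and let $B$ be the set of $k$ with $\Pr[f_s|_k\ne G|_k\mid k]\ge1/2$. Then $\Pr[B]\le8\eps/(\rho\delta\alpha)<1/2$. If $G|_t\notin C_t$, then $\Pr[B\mid t]=1$. Hence $\Fail(G)\le4\lambda\Pr[B]\le\eps/2$.

Now let $D=\{v:w(v)\ne G(v)\}$ and $e=\Pr[D]$. Given $v\in D$ and $k\notin B$, we have $f_s(v)\ne w(v)$ with probability at least $1/2$. So $\Pr[v\in D,\,k\notin B]\le2\eps/\rho$. The tests with $\Pr[B\mid t]>3/4$ have probability at most $16\lambda\Pr[B]\le2\eps$. So $\Pr[v\in D,\,k\in B]\le2\eps+3e/4$. Adding the two bounds gives $e\le16\eps/\rho$. Iterating from $G$ and summing gives $\dist(w,C)\le32\eps/\rho$.
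\end{proof}

\section{Local Testability in Vector Spaces}

Let $\F$ be a subfield of $\F_q$ and let $r\ge1$. Let $\B$ be a nonzero proper $\F$-linear space of functions $\F_q^r\to\F$ that is closed under composition with all affine maps $\F_q^r\to\F_q^r$. Given a function $f$, a flat of dimension $k\ge r$ \emph{passes} if the restriction of $f$ to it is in $\Lift_k(\B)$, and \emph{fails} otherwise.

Since $\B$ is proper and translation invariant, it has no word of weight one. It follows that a nonzero word of $\Lift_{r+1}(\B)$ has weight more than $q$. Indeed, every $r$-flat through a point of the support contains a second such point, and any one point lies on less than a $1/q$ fraction of these flats.

The local hypothesis of the main theorem is supplied by the next lemma.

\begin{lemma}\label{lem:local}
Let $q\ge8$ and $f:\F_q^{r+2}\to\F$. If a fraction $\eps\le1/32$ of the hyperplanes fail, then $f$ differs from a word of $\Lift_{r+2}(\B)$ in at most $2\eps q$ points.
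\end{lemma}

We prove it in Section~\ref{sec:local}. It gives optimal testing on every sufficiently expanding family of flats, however sparse.

\begin{theorem}\label{thm:flats}
Let $s$ be drawn from any distribution on $(r+2)$-flats of $\F_q^n$. Let $t$ be a uniform hyperplane of $s$, let $V$ be the union of these flats, and let $C_t=\Lift_{r+1}(\B)$. Suppose that the links have gap $\gamma$, that $(t,s)$ is a $(2^{-14}\gamma^2)$-sampler, and that $q\ge128/\gamma$. Then every $w$ satisfies
\[
\Fail(w)\ge\min\{1/64,\ q^{r+1}\dist(w,C)/13\}.
\]
\end{theorem}

\begin{proof}
By Fact~\ref{fact:moments} and Lemma~\ref{lem:KP}, the system is a TAS with $\mu=q^{-r-1}$ and $\alpha=\gamma^2/16$. The base codes have distance at least $\delta=q^{-r}$. Lemma~\ref{lem:local} gives local soundness with $\eta=1/32$. We have $\alpha\eta/32=2^{-14}\gamma^2$ and $\mu/\delta=1/q\le\sqrt\alpha/32$, so Theorem~\ref{thm:main} applies.
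\end{proof}

For fields of bounded size we use the following known result.

\begin{theorem}[\cite{HRS,KM}]\label{thm:KM}
For every $q$ there is $c(q)>0$ such that, for all $r$, $\B$, $n\ge r$ and $f:\F_q^n\to\F$, we have $\Rej_r(f)\ge c(q)\min\{1,q^r\dist(f,\Lift_n(\B))\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lifted}]
\emph{Item 1.} The code $\Lift_{k-1}(\B)$ is again nonzero, proper, linear and affine-invariant, and it has the same lifts as $\B$. So we may assume $k=r+1$. The case $n=k$ is trivial, so let $n\ge r+2$. If $q\ge2^{16}$, Lemma~\ref{lem:grass} shows that Theorem~\ref{thm:flats} applies to the uniform distribution with $\gamma=1/2$. For the finitely many smaller $q$, use Theorem~\ref{thm:KM} and $\Rej_{r+1}\ge\Rej_r$. Let $c_1$ be the resulting absolute constant.

\emph{Item 2.} An $(r+1)$-flat has at most $2q^{r+1}$ hyperplanes. If it fails, at least $q^r$ of them fail, by Lemma~\ref{lem:repair} below. So $\Rej_r\ge\Rej_{r+1}/(2q)$, and item 1 applies.

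\emph{Item 3.} Let $R$ be the expectation in question, and let $\delta'$ be the distance of $\Lift_{k-1}(\B)$. Clearly $\delta'\ge q^{1-k}$. Also $\delta'\ge\delta$, since adding dummy variables to a codeword preserves its relative weight.

Use the system of $(k-1)$-flats $t$ and $k$-flats $s$, and let $f_s\in\Lift_k(\B)$ be nearest to $f|_s$. If $f_s|_t\ne f_{s'}|_t$, one of them is at distance at least $\delta'/2$ from $f|_t$. So the disagreement is at most $4R/\delta'$. By Lemmas~\ref{lem:KP} and~\ref{lem:grass}, the plurality $G$ has $\Rej_{k-1}(G)\le256R/\delta'$. Moreover $\Pr[G(v)\ne f_s(v)]\le\Pr[f(v)\ne f_s(v)]=R$, so $\dist(f,G)\le2R$.

If $R<c_1\delta/256$, then $\Rej_{k-1}(G)<c_1$, and item 1 gives
\[
\dist(G,\Lift_n(\B))\le\frac{256R}{c_1\delta'q^{k-1}}\le\frac{256R}{c_1}.
\]
Hence $\Delta\le(2+256/c_1)R$ in this case, which proves item 3.
\end{proof}

The term $1/q$ in item 2 is necessary.

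\begin{proposition}\label{prop:tight}
For all $q$ and $n>r\ge1$, there are $\B$ and $f$ with $\dist(f,\Lift_n(\B))\ge q^{-r}$ and $\Rej_r(f)\le2/(q-1)$.
\end{proposition}

\begin{proof}
Let $\B$ consist of the functions with sum zero. Let $f=\one_A-\one_{A'}$, where $A\ne A'$ are linear subspaces of codimension $r$. The sum of $\one_A$ over an $r$-flat is $1$ if the direction of the flat is a complement of $A$, and is $0$ in $\F$ otherwise. So a flat fails exactly when its direction is a complement of just one of $A$ and $A'$.

A random direction meets $A$ nontrivially with probability at most $\frac{q^r-1}{q-1}\cdot\frac{q^{n-r}-1}{q^n-1}\le\frac1{q-1}$, and likewise for $A'$. This bounds $\Rej_r(f)$. Next, some complement of $A$ contains a vector of $A'\setminus A$. Its $q^{n-r}$ cosets are disjoint and all fail, so $f$ must be changed in at least $q^{n-r}$ points.
\end{proof}

\subsection{Soundness of the Local Codes}\label{sec:local}

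We identify each flat with its projective closure, so a flat may contain or avoid a point at infinity. Lemma~\ref{lem:local} follows from two further lemmas. The first part of Lemma~\ref{lem:repair} is a version of a known bound \cite{HSS,HRS,KM}.

\begin{lemma}\label{lem:repair}
Let $f$ be a function on an $(r+1)$-flat $H$.
\begin{enumerate}
\item If $H$ fails, then at least $q^r$ of its hyperplanes fail.
\item Let $z$ be a point of the closure of $H$. Suppose that fewer than $q^r/2$ hyperplanes of $H$ avoid $z$ and fail. If $z$ is at infinity, then $H$ passes. Otherwise, $f(z)$ can be reset so that $H$ passes.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lines}
Let $P$ be a set of density $p\le1/2$ in a projective space of dimension $N\ge2$ over $\F_q$. Suppose that $P$ has density at most $\nu$ in every hyperplane. Then the fraction of lines contained in $P$ is at most
\[
\frac pq\cdot\frac{2\nu+p+1/q}{(1-p)^2}.
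\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put $L=(q^{r+2}-1)/(q-1)$. There are $qL$ affine hyperplanes. In the projective closure, each point lies on $L$ hyperplanes and on $L$ lines.

\emph{Few $r$-flats fail.} Let $\theta$ be the fraction of failing $r$-flats. All hyperplanes containing such a flat fail. By Lemma~\ref{lem:grass}, $r$-flats versus hyperplanes is a $(1/q)$-sampler, so $\theta(1-\eps)^2\le\eps(1-\eps)/q$. Thus $\theta\le2\eps/q$. The number of $r$-flats is
\[
q^2\,\frac{(q^{r+2}-1)(q^{r+1}-1)}{(q^2-1)(q-1)}\le2q^{2r+2},
\]
so at most $4\eps q^{2r+1}$ of them fail.

\emph{Correcting a point.} Let $z$ be any projective point. Call an affine hyperplane through $z$ \emph{exceptional} if it contains at least $q^r/2$ failing $r$-flats that avoid $z$, and \emph{ordinary} otherwise. An $r$-flat avoiding $z$ lies in exactly one hyperplane through $z$. So at most $8\eps q^{r+1}\le8\eps L\le L/4$ hyperplanes are exceptional.

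Suppose that more than $8\eps L$ hyperplanes through $z$ fail. Then an ordinary one fails, so $z$ is not at infinity by Lemma~\ref{lem:repair}. By the same lemma, each ordinary $H$ passes once $f(z)$ is reset to some value $a_H$. Two distinct hyperplanes through $z$ share an $r$-flat through $z$, and $\B$ has no word of weight one. Hence each $a_H$ is unique and all of them equal one value $a$. Since an ordinary hyperplane fails, $a\ne f(z)$, and so all ordinary hyperplanes fail.

Resetting $f(z)$ to $a$ therefore repairs at least $3L/4$ hyperplanes and spoils at most $L/4$. This lowers $\eps$ by at least $1/(2q)$. Repeat with the new function and the new $\eps$ for as long as such a point exists. After at most $2\eps q$ changes we reach a function for which every projective point lies on at most $L/4$ failing hyperplanes.

\emph{No failures remain.} Let $P$ be the set of failing hyperplanes of this function, viewed as points of the dual projective space. It has density $p\le1/32$, and density at most $1/4$ in each dual hyperplane. By Lemma~\ref{lem:lines} and $q\ge8$, the fraction of dual lines contained in $P$ is at most
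\[
\frac pq\cdot\frac{21/32}{(31/32)^2}\le\frac34\cdot\frac pq.
\]
On the other hand, each $H\in P$ contains at least $q^r$ failing $r$-flats. The hyperplanes through such a flat form a dual line that passes through $H$ and is contained in $P$. So this fraction is at least $pq^r/L\ge p(q-1)/q^2\ge\frac78\cdot\frac pq$. Hence $p=0$, and the function is in $\Lift_{r+2}(\B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Write $g\equiv g'$ if $g-g'\in\B$. Given affine coordinates $(x,y)\in\F_q^r\times\F_q$ on $H$ and an affine function $\ell(x)$, put
\[
f_\ell(x)=f(x,\ell(x)),\qquad \bar f(x)=\sum_{y\in\F_q}f(x,y).
\]
The graph of $\ell$ passes if and only if $f_\ell\equiv0$. We use three observations.
\begin{itemize}
\item[(A)] For $h\in\B^\perp$, the inner product $\langle h,f_\ell\rangle$ is a polynomial of degree at most $q-1$ in the $r+1$ coefficients of $\ell$. By the Schwartz--Zippel lemma, a nonzero polynomial of this degree is nonzero at $q^r$ or more points.
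\item[(B)] For affine functions $\ell$ and $u$, we have $\sum_{b\in\F_q}f_{\ell+bu}=\bar f\cdot\one[u\ne0]$, because $q=0$ in $\F$.
\item[(C)] The linear operator $\pi_ig(x)=\one[x_i=0]\sum_bg(x+be_i)$ preserves $\B$. Indeed, $\pi_ig(x)=\sum_bg(x+be_i)-\sum_bg(x+bx_ie_i)$.
\end{itemize}
For part 1, choose coordinates in which a failing hyperplane is a graph, and apply (A).

\emph{Part 2, with $z$ at infinity.} If $z$ is taken as the $y$-direction, the hyperplanes avoiding $z$ are exactly the graphs. So by (A) they all pass. Now consider a hyperplane through $z$. Choose new coordinates in which it is $\{y=0\}$ and $z$ is the direction of $x_r$. We must show $f_0\equiv0$.

The graphs of $x_r+b$ avoid $z$, so (B) gives $\bar f\equiv0$. The graphs of $bx_r$ with $b\ne0$ also avoid $z$, so (B) gives
\[
f_0\equiv\bar f\cdot\one[x_r\ne0]\equiv-\bar f\cdot\one[x_r=0]=-\pi_rg,
\]
where $g(x)=f\big((x_1,\dots,x_{r-1},0),x_r\big)$. The function $g$ is the restriction of $f$ to $\{x_r=0\}$, which avoids $z$. So $g\in\B$, and $f_0\equiv0$ by (C).

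\emph{Part 2, with $z$ not at infinity.} Choose coordinates with $z=(0,0)$. Let $J<q^r/2$ be the number of failing graphs with $\ell(0)\ne0$. If $\ell(0)=0$ and the graphs of $\ell+b$ pass for all $b\ne0$, then $f_\ell\equiv\bar f$ by (B). Hence
\begin{equation}\label{eq:syndrome}
f_\ell\equiv(1-\ell(0)^{q-1})\,\bar f
\end{equation}
holds for all but at most $2J<q^r$ functions $\ell$. The inner product of either side with $h\in\B^\perp$ has degree at most $q-1$ in $\ell$. So by (A), \eqref{eq:syndrome} holds for every $\ell$.

Fix $i$ and $a\ne0$, and apply (B) with $\ell=0$ and $u=x_i-a$. By \eqref{eq:syndrome} we get $\bar f\cdot\one[x_i\ne a]\equiv\bar f$. Thus $g_a=\bar f\cdot\one[x_i=a]$ lies in $\B$. Since
\[
\bar f(x)-\pi_i\bar f(x)=\sum_{a\ne0}\big(g_a(x)-g_a(x+ae_i)\big),
\]
we have $\bar f\equiv\pi_i\bar f$ for every $i$. By (C) it follows that $\bar f\equiv\pi_1\cdots\pi_r\bar f=\sigma\one[x=0]$, where $\sigma=\sum_x\bar f(x)$.

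Subtract $\sigma$ from $f(z)$. By \eqref{eq:syndrome}, every graph now passes. The previous case, applied to the $y$-direction, shows that $H$ passes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Let $\phi=\one_P-p$. Then $\E\phi=0$, $\E\phi^2\le p$ and $0\le\E\phi^3\le p$. Let $Y$ be the sum of $\phi$ over a uniform line. Let $\tau$ be the average of $\phi(x)\phi(x')\phi(x'')$ over triples of distinct collinear points. For a uniform pair of distinct points, both $\E\phi(x)\phi(x')$ and $\E\phi(x)^2\phi(x')$ are at most $0$. Expanding powers of $Y$ therefore gives
\begin{equation}\label{eq:Y}
\E Y^2\le(q+1)p,\qquad \E Y^3\le(q+1)p+(q+1)q(q-1)\tau.
\end{equation}

We bound $\tau$ by the Fourier method used for linearity testing \cite{BCHKS}. View $\phi$ as a function on $\F_q^{N+1}$ that is invariant under nonzero scalars, with $\phi(0)=0$. Then $\hat\phi(0)=0$. For $\xi\ne0$, summing over projective points $[x]$,
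\[
\hat\phi(\xi)=q^{-N-1}\sum_{[x]}\phi(x)\big(q\one[\xi\cdot x=0]-1\big)=q^{-N}\sum_{[x]:\,\xi\cdot x=0}\phi(x)\le\frac\nu{q-1}.
\]
These coefficients are real, so Parseval's identity gives
\[
\E_{a,b}\,\phi(a)\phi(b)\phi(a+b)=\sum_\xi\hat\phi(\xi)^3\le\frac{\nu p}{q-1}.
\]
Linearly dependent pairs $a,b$ contribute a nonnegative multiple of $\E\phi^3$ to the left side. Independent pairs have probability at least $1/2$, and they give a uniform triple of distinct collinear points. Hence $\tau\le2\nu p/(q-1)$.

The variable $Y^2(Y+p(q+1))$ is nonnegative, and it equals $(1-p)^2(q+1)^3$ on lines contained in $P$. By \eqref{eq:Y}, its mean is at most $(q+1)p\,(1+2q\nu+p(q+1))$. Markov's inequality completes the proof.
\end{proof}

\end{document}
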